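\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Maximum Number of Stable Equilibria\\ in the Two-Locus Two-Allele Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many stable equilibria can coexist when constant viability selection and recombination act on two loci with two alleles each. The maximum over all viabilities and recombination fractions is eight. To our knowledge, the largest number previously exhibited was six, by Feldman and Liberman in 1979. Eight is attained on an open set of parameters, where all four fixation states and four polymorphisms are stable together. Our examples give the two double heterozygotes different viabilities, although the difference can be an arbitrarily small fraction of the range of viabilities. When the two are required to be equal, we construct seven stable equilibria, and leave open whether that restricted model allows eight.
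\end{abstract}

\section{Introduction}

Populations that face the same selection pressures can evolve to different genetic compositions if they start from different ones. The number of stable equilibria measures how much room a model leaves for this dependence on history. The question is already hard with two loci, because recombination breaks up the combinations of alleles that selection builds. Mean fitness can then fall, and stable equilibria need not be its local maxima. This paper finds the largest number of stable equilibria that two diallelic loci can support.

As an illustration, suppose that a randomly mating population carries the gametes $AB$, $Ab$, $aB$ and $ab$, and that individuals heterozygous at exactly one locus survive poorly. A population fixed for $AB$ resists invasion by $Ab$ and $aB$. It can resist $ab$ even if the double heterozygote is the fittest genotype, since recombination destroys rare $ab$ gametes. Yet once $AB$ and $ab$ are both common, the advantage of the double heterozygote can keep them both present. Stable fixations and stable polymorphisms can therefore coexist. \citet{FL79} showed that four fixations and two polymorphisms can be stable at once, which overturned the previously accepted bound of four. We know of no later example with more than six.

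Our main result is that the maximum is eight (Theorem \ref{thm:eight}). The upper bound is the easier half. There are at most fifteen isolated equilibria \citep{Alt10}, and an index argument shows that at most eight equilibria can be stable (Proposition \ref{prop:upper}). The main task is to attain this bound, which we do with four stable fixations and four stable polymorphisms.

The construction starts from a family of fitness matrices at which selection and recombination cancel to first order. For these matrices all four fixations are stable, and there is a polymorphic equilibrium whose Jacobian is the zero matrix. Small changes in fitness leave the fixations stable, but they can split this equilibrium into several. Proposition \ref{prop:reduction} shows that an explicit quadratic system in three variables governs the splitting. Proposition \ref{prop:four} finds four stable equilibria of that system. Every step can be checked by hand.

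We allow each of the ten diploid genotypes its own viability. Much of the literature assumes in addition that there is no \emph{position effect}, meaning that $AB/ab$ and $Ab/aB$ are equally viable. Our examples with eight stable equilibria have a position effect, though an arbitrarily small one. Without a position effect we obtain seven stable equilibria (Theorem \ref{thm:seven}), which still exceeds the earlier record. We do not determine whether the maximum under this restriction is seven or eight. Proposition \ref{prop:three} shows that our quadratic system cannot supply an eighth.

\subsection{Related Work}

\paragraph{Counting equilibria.}
\citet{KF69,KF70} showed that the symmetric viability model can have seven interior equilibria, and fifteen in all. Feldman and Karlin conjectured that a model with $n$ gametes has at most $2^n-1$ isolated equilibria. \citet{Alt10} proved this for arbitrary viabilities and transmission rules, and explicitly set aside the question of stability. Our upper bound combines his use of B\'ezout's theorem with the fixed point index. For earlier index arguments in population models, see \citet{Hof90} and \citet{Lyu92}.

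\paragraph{Coexisting stable equilibria.}
\citet{Kar75} and \citet{Bur00} survey the two-locus theory. The closest results to ours are the six stable equilibria of \citet{FL79} and the four simultaneously stable polymorphisms of \citet{Has85}. Both papers use the symmetric viability model. \citet{PHB18} study the equilibrium structures that arise when selection is weak relative to recombination, and \citet{NFF95} study models with position effects. In our examples, selection and recombination are of the same order and the fitnesses are far from symmetric.

\paragraph{Choosing fitnesses to produce dynamics.}
\citet{Akin79} used the freedom in the fitness matrix to control the linearization at an equilibrium and obtain cycles. \citet{Has81} chose equilibria first and solved for the fitnesses, and \citet{Has85} obtained his polymorphisms by a bifurcation argument. Recently, \citet{Wei26} used prescribed equilibria and separated time scales to find stable polymorphisms under haploid selection at three or more loci. Our argument is in this tradition. It differs in making the whole linearization vanish while keeping every fixation stable.

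\section{Framework}\label{sec:framework}

\subsection{Primitives}

Label the gametes $AB,Ab,aB,ab$ by $1,2,3,4$. Their frequencies form a point $x$ of the simplex $\Delta:=\{x\in\R_+^4:\sum_ix_i=1\}$. The genotype made of gametes $i$ and $j$ has viability $w_{ij}=w_{ji}>0$, and the recombination fraction is $r\in[0,1/2]$. Write $W=(w_{ij})$ and $\eta:=(1,-1,-1,1)$. Under random mating, the frequencies in the next generation are
\begin{equation}\label{eq:map}
T_i(x):=\frac{x_i(Wx)_i-\eta_i\,r\,(w_{14}x_1x_4-w_{23}x_2x_3)}{x\cdot Wx}.
\end{equation}
The \emph{position effect} is $w_{14}-w_{23}$.

\begin{definition}
An \emph{equilibrium} is a fixed point of $T$ in $\Delta$. It is \emph{stable} if it is Lyapunov stable and attracts all nearby points of $\Delta$. It is \emph{linearly stable} if the derivative of $T$ there, on the affine hull of $\Delta$, has spectral radius less than one.
\end{definition}

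Linear stability implies stability. The four vertices of $\Delta$ are always equilibria, and we call them \emph{fixations}. A \emph{polymorphism} is an equilibrium in the interior of $\Delta$.

\subsection{An upper bound}

The numerators in \eqref{eq:map} are quadratic forms with nonnegative coefficients, and the denominator is their sum. The upper bound uses only this structure, so it also covers mutation and any number of loci. Appendix \ref{app:main} proves the propositions and theorems, and Appendix \ref{app:lemmas} proves the lemmas.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $P_1,\dots,P_n$ be quadratic forms on $\R^n$ with nonnegative coefficients, whose sum $\bar w$ is positive on the unit simplex. Then the self-map $T=P/\bar w$ of the simplex has at most $2^{n-1}$ stable equilibria.
\end{proposition}

Roughly, there are at most $2^n-1$ equilibria, their indices sum to one, and each stable equilibrium has index one. The proof makes this count valid without any genericity assumption.

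\subsection{Continuous time}

Suppose that $w_{ij}=1+rs_{ij}$ for a symmetric matrix $S=(s_{ij})$. As $r\to0$, the recursion \eqref{eq:map} approaches the standard differential equation
\begin{equation}\label{eq:ode}
\dot x_i=x_i\big((Sx)_i-x\cdot Sx\big)-\eta_i(x_1x_4-x_2x_3),
\end{equation}
with time measured in units of $1/r$ generations. A \emph{sink} of a vector field is a zero at which all eigenvalues of the Jacobian have negative real parts. For \eqref{eq:ode}, the Jacobian is taken on the affine hull of $\Delta$.

\begin{lemma}[Passing to discrete time]\label{lem:transfer}
Suppose \eqref{eq:ode} has $m$ sinks in $\Delta$. For every sufficiently small $r>0$, the map \eqref{eq:map} has at least $m$ linearly stable equilibria for all $W$ in a neighborhood of the matrix $(1+rs_{ij})$. Sinks at vertices give fixations, and interior sinks give polymorphisms.
\end{lemma}

This is a version of the small-parameter principle of \citet{KM72}. It lets us carry out the constructions in continuous time.

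\section{Balancing Selection and Recombination}\label{sec:balance}

\subsection{Gametic scores}

Fix $g,h\in\R$. Let $\alpha_1>0>\alpha_2$ be the roots of $\alpha^2=1+g\alpha$, and let $\beta_1>0>\beta_2$ be the roots of $\beta^2=1+h\beta$. Thus $\alpha_1\alpha_2=\beta_1\beta_2=-1$. Give the four gametes the scores
\[
X:=(\alpha_1,\alpha_1,\alpha_2,\alpha_2),\qquad
Y:=(\beta_1,\beta_2,\beta_1,\beta_2),\qquad
Z_i:=X_iY_i.
\]
The score $X$ records the allele at the first locus, and $Y$ records the allele at the second. The vectors $\mathbf 1,X,Y,Z$ form a basis of $\R^4$, so the population means
\[
z=(u,v,L):=\big(\E_x[X],\E_x[Y],\E_x[Z]\big)
\]
are affine coordinates on $\Delta$. The origin $z=0$ is the interior point at which $X$ and $Y$ are independent with mean zero. We also write
\[
U:=u+hL,\qquad V:=v+gL.
\]

Consider the fitnesses $s_{ij}=Z_iZ_j$. The calculation in Appendix \ref{app:reduction} shows that \eqref{eq:ode} then becomes
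\begin{equation}\label{eq:base}
\dot z=(LV,\;LU,\;UV)-L^2z.
\end{equation}
There is no linear term. Near the origin, selection builds an association between the loci at exactly the rate at which recombination removes it.

\begin{example}[Symmetric scores]\label{ex:sym}
Let $g=h=0$, so that all scores are $\pm1$. The double homozygotes and double heterozygotes have fitness $1$, and the single heterozygotes have fitness $-1$. The degenerate equilibrium is the center of $\Delta$.
\end{example}

\subsection{The reduced system}

We now perturb these fitnesses. For real parameters $a_1,a_2,a_3,c_1,c_2,c_3,\kappa$ and a small $\varepsilon>0$, let
\begin{equation}\label{eq:fitness}
\begin{split}
s_{ij}:={}&Z_iZ_j+\varepsilon\big[a_1X_iX_j+a_2Y_iY_j+a_3Z_iZ_j+\kappa(X_iY_j+X_jY_i)\big]\\
&+\varepsilon^2\big[c_1(X_i+X_j)+c_2(Y_i+Y_j)+c_3(X_i+X_j)(Y_i+Y_j)\big].
\end{split}
\end{equation}
The \emph{reduced system} associated with \eqref{eq:fitness} is the following system on $\R^3$:
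\begin{equation}\label{eq:reduced}
\begin{aligned}
\dot u&=LV+a_1u+\kappa v+c_1,\\
\dot v&=LU+a_2v+\kappa u+c_2,\\
\dot L&=UV+a_3L+c_3.
\end{aligned}
\end{equation}

\begin{proposition}[Reduction]\label{prop:reduction}
Suppose \eqref{eq:reduced} has $m$ sinks. For every sufficiently small $\varepsilon>0$, equation \eqref{eq:ode} with the fitnesses \eqref{eq:fitness} has sinks at all four vertices and at least $m$ sinks in the interior of $\Delta$. Moreover,
\begin{equation}\label{eq:position}
s_{14}-s_{23}=-\varepsilon\kappa(\alpha_1-\alpha_2)(\beta_1-\beta_2).
\end{equation}
\end{proposition}

Proposition \ref{prop:reduction} removes two constraints from the problem. The fixations are stable whatever parameters we choose. The sinks of \eqref{eq:reduced} may lie anywhere in $\R^3$, since they are scaled by $\varepsilon$ before being placed in the simplex. By \eqref{eq:position}, the position effect vanishes exactly when $\kappa=0$.

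\begin{examplecont}
With $g=h=\kappa=0$, $a_i=-1$ and $c_i=0$, the origin is a sink of \eqref{eq:reduced}, so we obtain five stable equilibria. Symmetric scores cannot do better in the reduced system. When $g=h=0$, that system is the gradient flow of a cubic polynomial. Two sinks would be two strict local maxima of the cubic on the line joining them, which is impossible. Our constructions therefore use large $g$ and $h$.
\end{examplecont}

\subsection{Separating location from stability}

A change of variables shows how to alter the stability of the zeros of \eqref{eq:reduced} without moving them. For a $3\times3$ matrix $J$, let $e(J)$ denote the sum of its principal $2\times2$ minors. The Routh--Hurwitz criterion states that all eigenvalues of a real $J$ have negative real parts if and only if
\begin{equation}\label{eq:RH}
\tr J<0,\qquad \det J<0,\qquad e(J)\tr J<\det J.
\end{equation}

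\begin{lemma}[Normal form]\label{lem:normal}
Let $\lambda:=L+\kappa$ and
\begin{equation}\label{eq:n}
n_1:=ha_1+g\kappa,\qquad n_2:=ga_2+h\kappa.
\end{equation}
In the coordinates $(U,V,\lambda)$, system \eqref{eq:reduced} reads $\dot U=F_1+hF_3$, $\dot V=F_2+gF_3$, $\dot\lambda=F_3$, where
\[
F_1=\lambda(V-n_1)+a_1U+b_1,\quad
F_2=\lambda(U-n_2)+a_2V+b_2,\quad
F_3=UV+a_3\lambda+b_3,
\]
and $(b_1,b_2,b_3)=(c_1+\kappa n_1,\;c_2+\kappa n_2,\;c_3-\kappa a_3)$. Let $J$ be the Jacobian of this system, and let $B$ be the Jacobian of $F=(F_1,F_2,F_3)$.
\begin{enumerate}
\item[\textnormal{(i)}] $\tr J=\tr B+hV+gU$ and $e(J)=e(B)+V(a_2h-\lambda g)+U(a_1g-\lambda h)$.
\item[\textnormal{(ii)}] For $\lambda^2\ne a_1a_2$, the equations $F_1=F_2=0$ determine $U$ and $V$ as functions of $\lambda$. Let $\phi(\lambda)$ be the value of $F_3$ along this curve. Then $\det J=(a_1a_2-\lambda^2)\phi'(\lambda)$ on the curve.
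\end{enumerate}
\end{lemma}

The zeros of the system are those of $F$, and for given $a_i$ and $b_i$ they depend on $(g,h,\kappa)$ only through $n_1$ and $n_2$. If position effects are allowed, one degree of freedom remains. We use it to send $g$ and $h$ to infinity while the zeros and their determinants stay fixed.

\section{Coexisting Stable Equilibria}\label{sec:many}

\subsection{General viabilities}

Let $a:=\sqrt{5/3}$, and set
\begin{equation}\label{eq:par1}
(a_1,a_2,a_3)=\Big(a,\frac1a,\frac1{8000a}\Big),\qquad
(b_1,b_2,b_3)=\Big(\frac{15}2,\frac{15}{2a},\frac{15}{4a}\Big).
\end{equation}
For $\kappa<-1$, set
\begin{equation}\label{eq:par2}
g=\frac{5+3\kappa}{2(\kappa^2-1)},\qquad
h=-\frac{3+5\kappa}{2a(\kappa^2-1)}.
\end{equation}
The constants $c_i$ are then determined by Lemma \ref{lem:normal}.

\begin{proposition}[Four sinks]\label{prop:four}
If $\kappa<-1$ is sufficiently close to $-1$, the reduced system with parameters \eqref{eq:par1} and \eqref{eq:par2} has four sinks.
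\end{proposition}

The system has five zeros, which correspond to the roots of a quintic. Four of them have negative determinant. As $\kappa$ rises to $-1$, we have $\tr J\to-\infty$ and $e(J)\to+\infty$ at all four, so they satisfy \eqref{eq:RH} together. Adding the four fixations gives our main result.

\begin{theorem}[The maximum is eight]\label{thm:eight}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] For every $W$ and every $r$, the model \eqref{eq:map} has at most eight stable equilibria.
\item[\textnormal{(ii)}] For every $\gamma>0$ there is $r_0>0$ with the following property. For each $r\in(0,r_0)$, there is a nonempty open set of viability matrices for which the four fixations and four polymorphisms are linearly stable and
\[
|w_{14}-w_{23}|<\gamma\Big(\max_{i,j}w_{ij}-\min_{i,j}w_{ij}\Big).
\]
\end{enumerate}
\end{theorem}

Part (i) uses nothing specific to recombination. Part (ii) thus shows that ordinary recombination supports as many stable equilibria as any transmission rule on four gametes. It also shows that an approximate absence of position effects does not lower the maximum.

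The same answer holds in continuous time. Propositions \ref{prop:reduction} and \ref{prop:four} give eight sinks, while Lemma \ref{lem:transfer} and Proposition \ref{prop:upper} exclude nine.

\begin{corollary}
The maximum number of sinks of \eqref{eq:ode} in $\Delta$, over all symmetric matrices $S$, is eight.
\end{corollary}

\subsection{No position effect}

When $\kappa=0$, equation \eqref{eq:n} ties $g$ and $h$ to the location of the zeros. In the reduced system this costs exactly one sink.

\begin{proposition}[Three sinks]\label{prop:three}
Among reduced systems with $\kappa=0$:
\begin{enumerate}
\item[\textnormal{(i)}] some have three sinks;
\item[\textnormal{(ii)}] none has four sinks.
\end{enumerate}
\end{proposition}

Part (i) lets the three variables move at very different speeds, which is the stabilization device of \citet{FF58}. For part (ii), we show that whenever four zeros have negative determinant, one of them has positive trace.

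\begin{theorem}[Seven without a position effect]\label{thm:seven}
For every sufficiently small $r>0$, there is a nonempty set of viability matrices, open in the subspace $w_{14}=w_{23}$, for which the four fixations and three polymorphisms are linearly stable.
\end{theorem}

Hence the maximum without position effects is seven or eight. Proposition \ref{prop:three}(ii) concerns only the reduced system, and does not decide between these values.

\section{Conclusion}

Two diallelic loci under constant viability selection can have eight stable equilibria and no more. Our examples establish what the model permits. Their polymorphisms lie close together, and we do not claim that such fitnesses are typical.

Two questions remain. One is whether eight stable equilibria are possible when the position effect is exactly zero. The other is how the maximum depends on $r$. Our constructions need $r$ to be small, so they do not give the maximum for unlinked loci.

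\appendix

\section{Appendix: Proofs of propositions and theorems}\label{app:main}

\subsection{Proof of Proposition \ref{prop:upper}}

Besides the elementary properties of the Brouwer degree, we use two classical facts. First, $n$ polynomial equations of degree at most two in $n$ unknowns have at most $2^n$ solutions with nonsingular Jacobian (B\'ezout's theorem). Second, an asymptotically stable fixed point of a continuous self-map $G$ of a Euclidean space has index one. That is, $\mathrm{id}-G$ has degree one on every small ball around it \citep{KZ84}.

In this proof $\Delta$ is the unit simplex in $\R^n$. Let $\Pi$ be the nearest-point projection from its affine hull onto $\Delta$, and let $p^1,\dots,p^m$ be distinct stable equilibria of $T$. They are asymptotically stable fixed points of $T\circ\Pi$. We can therefore choose disjoint closed balls around them, with no fixed points on their boundaries, on each of which $T\circ\Pi$ has index one.

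\paragraph{Step 1: adding mutation.}
For $s>0$ and a strictly positive vector $\mu$ with $\sum_i\mu_i=s$, let $T_\mu:=(T+\mu)/(1+s)$. Fix $s$ so small that, for every such $\mu$, the map $T_\mu\circ\Pi$ still has index one on each of the $m$ balls. Its fixed points lie in the interior of $\Delta$, and they are the solutions of
\[
(1+s)x-T(x)=\mu.
\]
The left side is a smooth map from the interior of $\Delta$ to the hyperplane $\{\sum_i\mu_i=s\}$. By Sard's theorem we may take $\mu$ to be a regular value. Then the fixed points satisfy $\det(I-DT_\mu)\ne0$, so they are finite in number and have index $\pm1$. Let $N_+$ and $N_-$ count the two kinds. Each ball contains a fixed point of index $+1$, so $m\le N_+$. The map $T_\mu\circ\Pi$ has bounded range, so $N_+-N_-=1$.

\paragraph{Step 2: counting fixed points.}
We recover the bound of \citet{Alt10} in the form needed here. Write $T_\mu=P_\mu/\bar w$ with $P_\mu:=(P+\bar w\mu)/(1+s)$, which is homogeneous and quadratic. A fixed point $x$ gives the nonzero solution $y=x/\bar w(x)$ of $P_\mu(y)=y$, and distinct fixed points give distinct solutions. Homogeneity implies $DP_\mu(y)y=2y$. For $\sum_i\xi_i=0$, the vectors $DT_\mu(x)\xi$ and $DP_\mu(y)\xi$ differ by a multiple of $y$. Hence
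\[
\det\big(I-DP_\mu(y)\big)=-\det\big(I-DT_\mu(x)\big)\ne0.
\]
The point $y=0$ is one more nonsingular solution, so $N_++N_-\le2^n-1$. With Step 1, this gives $m\le N_+\le2^{n-1}$. \qed

\subsection{Proof of Proposition \ref{prop:reduction}}\label{app:reduction}

\paragraph{Step 1: the equations for the means.}
Let $f_i:=(X_i,Y_i,Z_i)$, $c:=(c_1,c_2,c_3)$ and
\[
Cz:=(a_1u+\kappa v,\;a_2v+\kappa u,\;a_3L).
\]
Averaging \eqref{eq:fitness} over $j$ shows that $(Sx)_i$ equals $f_i\cdot\omega(z)$ plus a term independent of $i$, where
\[
\omega(z):=(0,0,L)+\varepsilon Cz+\varepsilon^2\big(c+c_3(v,u,0)\big).
\]
Selection therefore contributes $\Gamma(z)\omega(z)$ to $\dot z$, where $\Gamma(z)$ is the covariance matrix of $(X,Y,Z)$. The identities $X_i^2=1+gX_i$ and $Y_i^2=1+hY_i$ give
\begin{align*}
\Var(X)&=1+gu-u^2, & \Cov(X,Y)&=L-uv,\\
\Var(Y)&=1+hv-v^2, & \Cov(X,Z)&=V-uL,\\
\Var(Z)&=1+gu+hv+ghL-L^2, & \Cov(Y,Z)&=U-vL.
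\end{align*}
In particular, $\Gamma(0)=I$.

Next, $\eta\cdot X=\eta\cdot Y=0$ and $\eta\cdot Z=(\alpha_1-\alpha_2)(\beta_1-\beta_2)$, while $\Cov(X,Y)=(\eta\cdot Z)(x_1x_4-x_2x_3)$. So recombination contributes $(0,0,uv-L)$ to $\dot z$. Since $UV=uv+L(gu+hv+ghL)$, the two contributions add up to
\begin{equation}\label{eq:exact}
\dot z=(LV,LU,UV)-L^2z+\Gamma(z)\big[\varepsilon Cz+\varepsilon^2\big(c+c_3(v,u,0)\big)\big].
\end{equation}
At $\varepsilon=0$, this is \eqref{eq:base}.

\paragraph{Step 2: interior sinks.}
Substitute $z=\varepsilon\zeta$ in the right side of \eqref{eq:exact} and divide by $\varepsilon^2$. The result is a polynomial map $H(\zeta,\varepsilon)$, and $H(\cdot,0)$ is the vector field \eqref{eq:reduced}. By the implicit function theorem, each sink of \eqref{eq:reduced} continues to a sink $\zeta(\varepsilon)$ of $H(\cdot,\varepsilon)$. Then $\varepsilon\zeta(\varepsilon)$ is a zero of \eqref{eq:exact} with Jacobian $\varepsilon D_\zeta H$, so it is a sink for small $\varepsilon>0$. These $m$ sinks are distinct, and they are interior because they tend to $z=0$.

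\paragraph{Step 3: the vertices.}
Fix a gamete $i$, and let $k:=5-i$ be the gamete that differs from it at both loci. The linearization of \eqref{eq:ode} at vertex $i$ is
\[
\dot x_k=(s_{ik}-s_{ii}-1)x_k,\qquad
\dot x_j=(s_{ij}-s_{ii})x_j+x_k\quad(j\ne i,k),
\]
which is triangular. We have $Z_iZ_k=\alpha_1\alpha_2\beta_1\beta_2=1$, and $Z_iZ_j<0$ for $j\ne i,k$. At $\varepsilon=0$ the eigenvalues are therefore $-Z_i^2<0$ and $Z_iZ_j-Z_i^2<0$. They remain negative for small $\varepsilon$.

\paragraph{Step 4: the position effect.}
The quantities $X_iX_j$, $Y_iY_j$, $Z_iZ_j$, $X_i+X_j$ and $Y_i+Y_j$ take the same values at $(i,j)=(1,4)$ as at $(2,3)$. The remaining quantity $X_iY_j+X_jY_i$ equals $\alpha_1\beta_2+\alpha_2\beta_1$ at $(1,4)$ and $\alpha_1\beta_1+\alpha_2\beta_2$ at $(2,3)$. This gives \eqref{eq:position}. \qed

\subsection{Proof of Proposition \ref{prop:four}}

Substituting \eqref{eq:par2} into \eqref{eq:n} gives $n_1=3/2$ and $n_2=-5/(2a)$ for every $\kappa<-1$. Hence $F$, its zeros and the matrix $B$ do not depend on $\kappa$. As $\kappa\uparrow-1$,
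\begin{equation}\label{eq:limit}
g\to+\infty,\qquad h/g\to1/a.
\end{equation}

\paragraph{Step 1: the zeros.}
Let $\sigma:=V+aU$ and $\delta:=V-aU$. Then
\begin{align*}
F_1+aF_2&=(\lambda+1)\sigma+\lambda+15,\\
F_1-aF_2&=(\lambda-1)\delta-4\lambda,\\
4aF_3&=\sigma^2-\delta^2+15+\lambda/2000.
\end{align*}
No zero has $\lambda=\pm1$. The zeros are thus given by
\begin{equation}\label{eq:curve}
\sigma=-\frac{\lambda+15}{\lambda+1},\qquad \delta=\frac{4\lambda}{\lambda-1},
\end{equation}
where $\lambda$ is a root of
\[
\Phi(\lambda):=4a\phi(\lambda)=\Big(\frac{\lambda+15}{\lambda+1}\Big)^2-\Big(\frac{4\lambda}{\lambda-1}\Big)^2+15+\frac{\lambda}{2000}.
\]
Direct evaluation gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\lambda & -15 & 2/3 & 3/4 & 3 & 5 & 49\\ \hline
|\sigma| & 0 & 47/5 & 9 & 9/2 & 10/3 & 32/25\\
|\delta| & 15/4 & 8 & 12 & 6 & 5 & 49/12\\
\Phi\ \text{(rounded)} & 0.93 & 39.36 & -48.00 & -0.75 & 1.11 & -0.0107
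\end{array}
\]
and $\Phi(\lambda)\to\pm\infty$ as $\lambda\to\pm\infty$. Hence there are roots
\[
\lambda_1<-15,\qquad \lambda_2\in(\tfrac23,\tfrac34),\qquad \lambda_3\in(3,5),\qquad \lambda_4\in(5,49),\qquad \lambda_5>49.
\]
Since $(\lambda^2-1)^2\Phi$ is a polynomial of degree five, there are no other roots and all five are simple.

\paragraph{Step 2: determinants.}
The signs in the table show that $\Phi'>0$ at $\lambda_1,\lambda_3,\lambda_5$ and $\Phi'<0$ at $\lambda_2$. By Lemma \ref{lem:normal}(ii),
\[
\det J=(1-\lambda^2)\Phi'(\lambda)/(4a).
\]
This is negative at each of $\lambda_1,\lambda_2,\lambda_3,\lambda_5$, and it does not depend on $\kappa$.

\paragraph{Step 3: the other coefficients.}
Lemma \ref{lem:normal}(i) and \eqref{eq:limit} imply that, at each zero,
\[
\frac{\tr J}{g}\to\frac Va+U=\frac{\sigma}{a}.
\]
By \eqref{eq:curve}, $\sigma<0$ when $\lambda<-15$ or $\lambda>-1$. So $\tr J\to-\infty$ at every zero.

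Similarly, using $a^2=5/3$, $V=(\sigma+\delta)/2$ and $aU=(\sigma-\delta)/2$,
\begin{align*}
\frac{e(J)}{g}\to V\Big(\frac1{a^2}-\lambda\Big)+U\Big(a-\frac\lambda a\Big)
&=\frac{4(1-\lambda)\sigma-(1+\lambda)\delta}{5}\\
&=\frac45\cdot\frac{11\lambda^2-30\lambda+15}{\lambda^2-1}.
\end{align*}
The quadratic $11\lambda^2-30\lambda+15$ is positive for $\lambda\le0$ and for $\lambda\ge3$, so the limit is positive at $\lambda_1,\lambda_3,\lambda_5$. The quadratic equals $-1/9$ at $2/3$ and $-21/16$ at $3/4$, so by convexity it is negative at $\lambda_2$. Since $\lambda_2^2<1$, the limit is positive there too.

At each of the four zeros, $\det J$ is thus a negative constant, $\tr J\to-\infty$ and $e(J)\to+\infty$. For $\kappa$ close enough to $-1$, all four satisfy \eqref{eq:RH}. \qed

\subsection{Proof of Theorem \ref{thm:eight}}

Part (i) is Proposition \ref{prop:upper} with $n=4$.

For part (ii), fix a reduced system with four sinks, using Proposition \ref{prop:four}. As $\varepsilon\to0$, the difference $s_{14}-s_{23}$ tends to zero by \eqref{eq:position}, while $s_{14}-s_{12}\to1-Z_1Z_2>1$. By Proposition \ref{prop:reduction}, we can fix $\varepsilon>0$ so that \eqref{eq:ode} has four vertex sinks and four interior sinks, and $|s_{14}-s_{23}|<\gamma(s_{14}-s_{12})$. For every $r>0$, the matrix $(1+rs_{ij})$ then satisfies the inequality in the theorem, and so do all nearby matrices. Lemma \ref{lem:transfer} completes the proof. \qed

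\subsection{Proof of Proposition \ref{prop:three}}

\paragraph{Part (i).}
For $\theta>0$ and $N>0$, take $\kappa=0$, $h=N$, $g=N^2$ and
\[
(a_1,a_2,a_3)=(-10N,\;\theta/N,\;6\theta N^3),\qquad
(c_1,c_2,c_3)=(8N^2,\;4\theta N,\;12\theta N^3).
\]
In the coordinates $\xi:=(u/N,\;v/N^2,\;L)$, system \eqref{eq:reduced} becomes
\[
\dot\xi=\operatorname{diag}(N,N^{-1},N^3)\,G(\xi),
\]
where
\begin{align*}
G_1&=\xi_3(\xi_2+\xi_3)-10\xi_1+8,\\
G_2&=\xi_3(\xi_1+\xi_3)+\theta(\xi_2+4),\\
G_3&=(\xi_1+\xi_3)(\xi_2+\xi_3)+6\theta(\xi_3+2).
\end{align*}
The map $G$ does not depend on $N$. Substituting $\xi_1+\xi_3=\theta p$, $\xi_2+\xi_3=q$ and $\xi_3=L$ gives
\begin{equation}\label{eq:small}
\Big(G_1,\frac{G_2}\theta,\frac{G_3}\theta\Big)
=\big(L(q+10)+8-10\theta p,\;\;Lp+q-L+4,\;\;pq+6L+12\big).
\end{equation}
At $\theta=0$, the Jacobian determinant of the right side with respect to $(p,q,L)$ is
\[
D:=-L\big(6L-q(p-1)\big)+(q+10)(Lp-q),
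\]
and the right side vanishes at the following three points:
\[
\begin{array}{c|cc}
(p,q,L) & D & -q(10+q+L)\\ \hline
(0,-6,-2) & -12 & 12\\
(3,-2,-1) & -10 & 14\\
(3,-12,4) & -240 & 24
\end{array}
\]
Since $D\ne0$, these points continue to three distinct zeros of \eqref{eq:small}, and hence of $G$, for small $\theta>0$.

Let $M$ be the Jacobian of $G$ with respect to $\xi$ at one of these zeros. Then $M_{11}=-10$, $M_{13}=q+L$, $M_{31}=q$ and $M_{33}=q+\theta(p+6)$. As $\theta\downarrow0$,
\[
M_{33}\to q<0,\qquad
M_{11}M_{33}-M_{13}M_{31}\to-q(10+q+L)>0,\qquad
\frac{\det M}{\theta}\to D<0,
\]
where the limits are evaluated at the points in the table. Fix $\theta>0$ so small that these three signs hold at all three zeros. The Jacobian of the system is $J=\operatorname{diag}(N,N^{-1},N^3)M$, so
\begin{align*}
\tr J&=N^3M_{33}+O(N),\\
e(J)&=N^4(M_{11}M_{33}-M_{13}M_{31})+O(N^2),\\
\det J&=N^3\det M.
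\end{align*}
For large $N$, all three zeros satisfy \eqref{eq:RH}.

\paragraph{Part (ii).}
Suppose $\kappa=0$ and there are four sinks. In the notation of Lemma \ref{lem:normal}, the equations $F_1=F_2=0$ can be written as
\[
A(\lambda)\begin{pmatrix}U-n_2\\V-n_1\end{pmatrix}=\begin{pmatrix}t_1\\t_2\end{pmatrix},
\qquad
A(\lambda):=\begin{pmatrix}a_1&\lambda\\\lambda&a_2\end{pmatrix},
\]
with $t_1:=-b_1-a_1n_2$ and $t_2:=-b_2-a_2n_1$. Sinks persist under small changes in the $a_i$ and $c_i$, so we may assume that $a_1a_2a_3\ne0$ and $a_2t_1^2\ne a_1t_2^2$. Let
\[
d(\lambda):=a_1a_2-\lambda^2,\qquad
k(\lambda):=(a_2t_1-\lambda t_2,\;a_1t_2-\lambda t_1).
\]
The vector $k(\lambda)$ never vanishes, because $t_1k_1-t_2k_2=a_2t_1^2-a_1t_2^2$. Multiplying the linear system by the adjugate of $A(\lambda)$ gives $d(\lambda)(U-n_2,V-n_1)=k(\lambda)$. Every zero of $F$ therefore has $d(\lambda)\ne0$ and is determined by $\lambda$. This $\lambda$ is a root of
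\[
R:=d^2\phi=(k_1+n_2d)(k_2+n_1d)+(a_3\lambda+b_3)d^2,
\]
a quintic with leading coefficient $a_3$. At a zero of $F$, Lemma \ref{lem:normal}(ii) gives $\det J=R'/d$.

At a real root of $d$ we have $\lambda\ne0$ and $A(\lambda)k(\lambda)=0$, so $k_2=-a_1k_1/\lambda$ and $k_1\neq0$. Thus
\begin{equation}\label{eq:pole}
d(\lambda)=0\quad\Longrightarrow\quad R(\lambda)=-a_1k_1^2/\lambda\ne0.
\end{equation}

The four sinks give four simple real roots of $R$. So $R$ has five simple real roots $\lambda_1<\dots<\lambda_5$, along which the sign of $R'$ alternates. The set $I:=\{d>0\}$ is an interval, possibly empty. A root has $R'/d<0$ exactly when it lies outside $I$ with $R'>0$, or inside $I$ with $R'<0$. The number of such roots is
\[
\#\{R'>0\}+\big(\#\{R'<0\text{ in }I\}-\#\{R'>0\text{ in }I\}\big)\le3+1.
\]
Since there are four sinks, equality holds, and every such root is a sink. Equality in the first term gives $a_3>0$. Equality in the second shows that $I=(-\rho,\rho)$ with $\rho:=\sqrt{a_1a_2}>0$, and that the first and last roots in $I$ have $R'<0$. Consequently $\lambda_1<-\rho$ and $\lambda_5>\rho$ are sinks, and some root in $I$ is a sink. Also $R(-\rho)>0$, because $R$ is decreasing at the first root above $-\rho$. By \eqref{eq:pole}, $a_1>0$, and hence $a_2>0$.

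Since $\kappa=0$, we have $n_1=ha_1$ and $n_2=ga_2$. At a zero of $F$, Lemma \ref{lem:normal}(i) gives
\[
\tr J=(1+h^2)a_1+(1+g^2)a_2+a_3+\frac{gk_1(\lambda)+hk_2(\lambda)}{d(\lambda)}.
\]
The first three terms are positive, so the fraction is negative at every sink. The affine function $gk_1+hk_2$ is then positive at $\lambda_1$, negative at a point of $I$, and positive at $\lambda_5$. This is impossible. \qed

\subsection{Proof of Theorem \ref{thm:seven}}

Apply Proposition \ref{prop:reduction} to the system of Proposition \ref{prop:three}(i). For small $\varepsilon>0$, equation \eqref{eq:ode} has four vertex sinks and three interior sinks, and $s_{14}=s_{23}$ by \eqref{eq:position}. The matrix $(1+rs_{ij})$ therefore lies in the subspace $w_{14}=w_{23}$. Intersect that subspace with the neighborhood given by Lemma \ref{lem:transfer}. \qed

\section{Appendix: Proofs of lemmas}\label{app:lemmas}

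\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $\Psi$ denote the vector field \eqref{eq:ode}, and take $w_{ij}=1+rs_{ij}$, which is positive for small $r$. On the affine hull of $\Delta$,
\[
T(x)=x+r\,\frac{\Psi(x)-r\eta\,(s_{14}x_1x_4-s_{23}x_2x_3)}{1+r\,x\cdot Sx}.
\]
Hence $T=\mathrm{id}+r\Psi+O(r^2)$, together with first derivatives, uniformly on bounded sets.

Let $p\in\Delta$ be a sink. By Lyapunov's theorem, there are an inner product and a constant $\nu>0$ such that $\langle D\Psi(x)\xi,\xi\rangle\le-2\nu\|\xi\|^2$ for all tangent vectors $\xi$ and all $x$ in a closed ball around $p$. Let $\rho$ be its radius. For small $r>0$,
\[
\|DT\|<1-\nu r\ \text{ on the ball},\qquad \|T(p)-p\|<\nu r\rho.
\]
For each such $r$, both inequalities persist for all nearby $W$. They imply that $T$ is a contraction of the ball into itself. Its fixed point is linearly stable, and it lies in $\Delta$ because it is the limit of the points $T^j(p)\in\Delta$.

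Choosing the $m$ balls to be disjoint gives $m$ distinct equilibria. If $p$ is a vertex, the fixed point is $p$ itself. If $p$ is interior, choose the ball inside the interior of $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Substituting $u=U-hL$, $v=V-gL$ and $L=\lambda-\kappa$ turns the three right sides of \eqref{eq:reduced} into $F_1,F_2,F_3$. The stated form follows from $\dot U=\dot u+h\dot L$ and $\dot V=\dot v+g\dot L$. We have
\[
B=\begin{pmatrix}a_1&\lambda&V-n_1\\\lambda&a_2&U-n_2\\V&U&a_3\end{pmatrix},
\qquad J=B+\ell\,y^{\top},
\]
where $\ell:=(h,g,0)^\top$ and $y^\top:=(V,U,a_3)$ is the third row of $B$. This gives the formula for the trace. The identity $2e(J)=(\tr J)^2-\tr(J^2)$ gives
\[
e(J)-e(B)=(\tr B)\,y^\top\ell-y^\top B\ell=V(a_2h-\lambda g)+U(a_1g-\lambda h),
\]
which proves (i).

For (ii), $J$ is obtained from $B$ by adding multiples of the third row to the other rows, so $\det J=\det B$. The upper left $2\times2$ block of $B$ has determinant $a_1a_2-\lambda^2$. Differentiating $F_1=F_2=0$ along the curve shows that the Schur complement of this block is $\phi'(\lambda)$.
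\end{proof}

\end{document}
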